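# The multispecies zero range process and modified Macdonald polynomials beyond q = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayyer, Mandelshtam and Martin showed that the multispecies totally asymmetric zero range process (mTAZRP) on a ring has partition function $\widetilde H_\lambda(x;1,t)$. We extend their theorem to $\widetilde H_\lambda(x;q,t)$ for all $q\in[0,1]$. We construct a Markov chain on tableaux whose bottom row follows the mTAZRP except at one defect bond, and whose stationary weights are the full $(q,t)$-weights. In the ordinary mTAZRP, $q$ becomes the counting variable of a current. We also prove their conjecture on the exact denominator of the stationary law, and solve their open problem on pathwise symmetry for $t>0$.

## 1. Introduction

### 1.1 Setting

Fix a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_k>0)$, an integer $n\ge2$, and parameters $x_1,\dots,x_n>0$ and $t\ge0$. Write $[m]=1+t+\dots+t^{m-1}$, let $\chi$ denote an indicator, and put $0^0=1$.

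The **mTAZRP** has $k$ particles, of types $\lambda_1,\dots,\lambda_k$, on a ring with sites $1,\dots,n$. Suppose site $j$ holds $A_r$ particles of type $r$ and $A_{>r}$ particles of larger type. Then a particle of type $r$ jumps from $j$ to $j+1$ (mod $n$) at rate
$$x_j^{-1}g_r(A),\qquad g_r(A)=t^{A_{>r}}[A_r].$$
Let $\mathcal T$ be the state space. We call the bond $n\to1$ the **seam**.

The diagram of $\lambda$ has cells $(r,c)$ with $1\le c\le k$ and $1\le r\le\lambda_c$. Row 1 is at the bottom, and row $r$ has length $\lambda'_r$. The cells directly above and below $u$ are $u^\uparrow$ and $u^\downarrow$. For $u=(r,c)$ with $r\ge2$, put
$$\operatorname{leg}(u)=\lambda_c-r,\qquad \operatorname{arm}(u)=\lambda'_{r-1}-c.$$

A **filling** $\sigma$ assigns a positive real number to each cell, and we set $\sigma(\lambda_c+1,c)=0$. A cell $u$ above row 1 is a **descent** if $\sigma(u)>\sigma(u^\downarrow)$. The indicator of a queue inversion triple is
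$$Q(a,b,z)=\chi(a>z)+\chi(z>b)-\chi(a>b)\in\{0,1\}.$$
Define
$$\operatorname{maj}(\sigma)=\sum_{u\text{ descent}}(\operatorname{leg}(u)+1),\qquad
\operatorname{quinv}(\sigma)=\sum_{r}\sum_{c<c'\le\lambda'_r}Q\big(\sigma(r+1,c),\sigma(r,c),\sigma(r,c')\big),$$
$$\omega(\sigma)=q^{\operatorname{maj}(\sigma)}t^{\operatorname{quinv}(\sigma)},\qquad
\operatorname{wt}(\sigma)=\omega(\sigma)\prod_{u:\ \sigma(u)\in\{1,\dots,n\}}x_{\sigma(u)}.$$

Let $\mathrm{Tab}$ be the set of fillings with entries in $\{1,\dots,n\}$. For $\sigma\in\mathrm{Tab}$, the configuration $\operatorname{pr}(\sigma)\in\mathcal T$ has a particle of type $\lambda_c$ at site $\sigma(1,c)$, for each $c$. Put
$$W_w=\sum_{\operatorname{pr}(\sigma)=w}\operatorname{wt}(\sigma).$$
The main theorem of [1] states that $\sum_wW_w=\widetilde H_\lambda(x_1,\dots,x_n;q,t)$. So for $q\ge0$ we have a probability law $\pi_q(w)=W_w/\widetilde H_\lambda$ on $\mathcal T$.

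### 1.2 Previous results

Ayyer, Mandelshtam and Martin [2, Theorem 1.1] proved that $\pi_1$ is the stationary law of the mTAZRP, by lifting the process to a chain on $\mathrm{Tab}$. Aggarwal, Nicoletti and Petrov [3] later constructed the stationary laws of this and other colored systems from the Yang–Baxter equation. Analogous theorems hold for the $t$-PushTASEP [4], its higher-capacity version [5] and its interpolation version [6].

In all of these stationary laws the Macdonald parameter is $q=1$. (The letter $q$ in [3] is our $t$.) The chain of Diaconis and Ram [7] has general $q$, but it runs on partitions, and Macdonald polynomials appear in its eigenfunctions. I know of no earlier extension of [2, Theorem 1.1] to $q\ne1$.

The paper [2] also leaves two questions open.

* Let $\lambda^{\mathrm c}$ be obtained by renaming the distinct parts of $\lambda$ as $1,2,3,\dots$ in increasing order. Conjecture 6.3 of [2] says that for $\lambda=\lambda^{\mathrm c}$ the weights $W_w|_{q=1}$ have greatest common divisor 1.
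* Theorem 1.2 of [2] says that the marginal of $\pi_1$ on sites $1,\dots,\ell$ is symmetric in $x_{\ell+1},\dots,x_n$. The analogue for whole trajectories is proved there for $t=0$ and posed as an open problem for $t>0$. For a single species on the line, trajectory symmetries of this kind are due to Petrov and Saenz [8].

### 1.3 New results

Consider fillings with exactly one entry $\frac12$ and all other entries in $\{1,\dots,n\}$. Let $V_v$ be the total weight of those that project to $v\in\mathcal T$ when $\frac12$ is read as $1$.

**Theorem A.** Let $0\le q\le1$ and $t\ge0$. The Markov chain on $\mathrm{Tab}$ defined in Section 3 has the following properties.

1. Its unique stationary law is $\operatorname{wt}(\sigma)/\widetilde H_\lambda(x;q,t)$. In particular, the particle configuration $\operatorname{pr}(\sigma)$ has stationary law $\pi_q$.
2. The configuration $\operatorname{pr}(\sigma)$ evolves as the mTAZRP, with one exception: a jump of type $r$ across the seam is rejected with probability $1-q^r$. A rejection rearranges the filling by an explicit random rule that does not involve $x$ or $t$.

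Moreover, let $(\eta_s)$ be the ordinary mTAZRP, and let $N_s$ be the sum of the types of all jumps across the seam up to time $s$.

3. For $q<1$ and every $w\in\mathcal T$,
$$W_w=(1-q)\sum_{v\in\mathcal T}V_v\ \mathbb E_v\int_0^\infty q^{N_s}\,\chi(\eta_s=w)\,ds .$$

At $q=1$ nothing is rejected, and parts 1 and 2 give [2, Theorem 1.1]. For $q<1$, the outcome of a rejection depends on the upper rows of the filling. Part 2 of the next theorem shows that such hidden information is in general necessary if the rates are to have bounded degree in the $x_j^{-1}$.

**Theorem B.** Let $q,t\in\mathbb C$ satisfy
$$t^{\operatorname{arm}(u)}\ne q^{\operatorname{leg}(u)+1}\quad\text{for every cell $u$ above row 1.}\tag{$*$}$$
Then the polynomials $W_w\in\mathbb C[x_1,\dots,x_n]$ have no nonconstant common factor. This has two consequences.

1. For every fixed $t\ge0$ with $t\ne1$, the least common denominator of the mTAZRP stationary probabilities is exactly $\widetilde H_{\lambda^{\mathrm c}}(x;1,t)$. Conjecture 6.3 of [2] holds for all $n\ge2$.
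2. Fix $q,t\ge0$ satisfying $(*)$. Suppose a chain on $\mathcal T$ has unique stationary law $\pi_q$ for all positive $x$, and its rates are polynomials of degree at most $D$ in the $x_j^{-1}$. Then $|\lambda|\le D(|\mathcal T|-1)$.

For example, a single particle of type $L$ requires $D\ge L/(n-1)$ whenever $q<1$. The rates of our chain on $\mathrm{Tab}$ are linear in the $x_j^{-1}$.

**Theorem C.** Let $t\ge0$ and $0\le\ell\le n-2$. Start the ordinary mTAZRP either

* (a) from a fixed configuration in which sites $\ell+2,\dots,n$ are empty, or
* (b) from $\pi_q$, for any $q\ge0$.

Record the initial configuration on sites $1,\dots,\ell$, and the times and types of the jumps out of each of the sites $n,1,\dots,\ell$. The law of this record is symmetric in $x_{\ell+1},\dots,x_n$. In particular, so is the law of the whole trajectory on sites $1,\dots,\ell$.

This solves the open problem above and contains [2, Theorem 1.2]. Taking $\ell=0$ and $q=1$, the stationary flow across a bond is symmetric in all the rates, as a marked point process.

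## 2. Marked fillings

In this section $q$ and $t$ are indeterminates.

### 2.1 Moving one entry

Put $p(r,c)=kr+c$, so that $p(u^\uparrow)=p(u)+k$. We have $0<p(u)-p(v)<k$ exactly when $v$ is to the left of $u$ in the same row, or to the right of $u$ in the row below. Call such a pair $(u,v)$ an **inversion** if $\sigma(u)>\sigma(v)$. Summing the three terms of $Q$ separately gives the identity of [1]
$$\operatorname{quinv}(\sigma)=\#\{\text{inversions}\}-\sum_{u\text{ descent}}\operatorname{arm}(u).\tag{1}$$

Define
$$\operatorname{down}(\sigma,u)=\#\{v:\sigma(v)=\sigma(u),\ 0<p(u)-p(v)<k\},$$
$$\operatorname{up}(\sigma,u)=\#\{v:\sigma(v)=\sigma(u),\ 0<p(v)-p(u)<k\}.$$
Call $u$ a **foot** of $\sigma$ if $u^\downarrow$ is absent or has a different entry. Call $u$ a **head** if $u^\uparrow$ is absent or has a different entry.

Let $\sigma^{u+}$ and $\sigma^{u-}$ be obtained by raising or lowering the entry at $u$ slightly, so that it stays positive and reaches no other value of $\sigma$. For $\sigma\in\mathrm{Tab}$ we use the increment $\frac12$.

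**Lemma 1.**

* (a) If $u$ is a foot, then $\omega(\sigma^{u+})=t^{\operatorname{down}(\sigma,u)}\omega(\sigma)$.
* (b) If $u$ is a head, then $\omega(\sigma^{u-})=t^{\operatorname{up}(\sigma,u)}\omega(\sigma)$.
* (c) If $\sigma(u^\uparrow)=\sigma(u)$, then $\omega(\sigma^{u-})=\omega(\sigma^{u^\uparrow+})$.

*Proof.* Raising the entry at $u$ creates $\operatorname{down}(\sigma,u)$ inversions, and creates a descent at $u$ exactly when $u$ is not a foot. Lowering it creates $\operatorname{up}(\sigma,u)$ inversions, and creates a descent at $u^\uparrow$ exactly when $u$ is not a head. No other inversion or descent changes, so (1) gives (a) and (b). In (c), both fillings gain the descent $u^\uparrow$, and $\operatorname{up}(\sigma,u)=\operatorname{down}(\sigma,u^\uparrow)$. ∎

For $0\le j\le n$, let $M_j$ be the set of fillings with one entry $j+\frac12$, called the **mark**, and all other entries in $\{1,\dots,n\}$. The mark contributes no $x$-factor to the weight. For $1\le j\le n$, the pairs $(\sigma,u)$ with $\sigma\in\mathrm{Tab}$ and $\sigma(u)=j$ parametrize $M_j$ through $\sigma^{u+}$. They also parametrize $M_{j-1}$ through $\sigma^{u-}$.

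**Lemma 2.** There is an explicit weight-preserving bijection $\psi:M_n\to M_0$. Also, for every $\sigma\in\mathrm{Tab}$,
$$\sum_{u\text{ foot}}\operatorname{wt}(\sigma^{u+})=\sum_{y\text{ head}}\operatorname{wt}(\sigma^{y-}).\tag{2}$$

Identity (2) is equivalent to the up/down identity of [2, §4]. We need a bijective proof of it.

*Proof.* Fix $\sigma$ and $j$. Let $P=\{p(v):\sigma(v)=j\}$, and for $z\in\mathbb Z$ let $f(z)=|P\cap(z-k,z]|$. Then $f\ge0$, $f$ vanishes for large $|z|$, and
$$f(z)-f(z-1)=\chi(z\in P)-\chi(z-k\in P).$$

Thus $f$ steps up exactly at the points $p(u)$, where $u$ is a foot with entry $j$. That step starts at height $\operatorname{down}(\sigma,u)$. It steps down exactly at the points $p(y)+k$, where $y$ is a head with entry $j$. That step ends at height $\operatorname{up}(\sigma,y)$.

Match up-steps with down-steps as parentheses. This matches each foot $u$ with a head $y(u)$ such that $\operatorname{down}(\sigma,u)=\operatorname{up}(\sigma,y(u))$. By Lemma 1(a,b), $\operatorname{wt}(\sigma^{u+})=\operatorname{wt}(\sigma^{y(u)-})$, which proves (2).

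If $u$ has entry $j$ and is not a foot, put $y(u)=u^\downarrow$. This matches non-feet with non-heads, and the same weight identity holds by Lemma 1(c). So $\sigma^{u+}\mapsto\sigma^{y(u)-}$ is a weight-preserving bijection $M_j\to M_{j-1}$. Let $\psi$ be the composite of these maps for $j=n,\dots,1$. ∎

### 2.2 Swapping columns

We use the column swaps of [1, 2], which go back to Loehr and Niese [9]. Let $a$ and $b$ be the words in rows $r+1$ and $r$, with $a$ padded by zeros. Put
$$K_r(a,b)=\prod_{c\le\lambda'_r}\Big(q^{(\lambda_c-r)\chi(a_c>b_c)}\prod_{c<c'\le\lambda'_r}t^{Q(a_c,b_c,b_{c'})}\Big).\tag{3}$$
Then $\omega(\sigma)$ is the product of the $K_r$ over all rows.

Suppose $\lambda_c=\lambda_{c+1}>r$. Let $*$ exchange letters $c$ and $c+1$ of a word, and put
$$\delta(a,b)=\chi(a_c>b_{c+1})+\chi(a_{c+1}>b_c)-\chi(a_c>b_c)-\chi(a_{c+1}>b_{c+1}).$$
Applying $*$ to either word only changes the sign of $\delta$.

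**Lemma 3.** If $\delta(a,b)=0$, then $K_r(a^*,b)=K_r(a,b)$. Otherwise $K_r(a^*,b^*)=K_r(a,b)$.

*Proof.* In both cases the number $d=\chi(a_c>b_c)+\chi(a_{c+1}>b_{c+1})$ is unchanged, hence so is the power of $q$. The factors in (3) indexed by columns other than $c,c+1$ are unchanged. For $z=b_{c'}$ with $c'>c+1$, the sum
$$Q(a_c,b_c,z)+Q(a_{c+1},b_{c+1},z)=\chi(a_c>z)+\chi(a_{c+1}>z)+\chi(z>b_c)+\chi(z>b_{c+1})-d$$
is unchanged.

The remaining term is $Q(a_c,b_c,b_{c+1})$. Note that
$$\delta=Q(a_c,b_c,b_{c+1})-Q(a_{c+1},b_c,b_{c+1}),$$
which settles the case $\delta=0$. If $\delta\ne0$, then $b_c\ne b_{c+1}$, and
$$Q(a_{c+1},b_{c+1},b_c)=1-Q(a_{c+1},b_c,b_{c+1})=Q(a_c,b_c,b_{c+1}).\qquad∎$$

For $\lambda_c=\lambda_{c+1}$, define $\tau_c$ on fillings as follows. Swap the top entries of columns $c$ and $c+1$. Having swapped in row $r+1$, swap also in row $r$ if $\delta\ne0$ for these two rows, and otherwise stop.

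The map $\tau_c$ is an involution. By Lemma 3 it preserves $K_r$ for $r<\lambda_c$. In $K_{\lambda_c}$ its only effect is on the term $Q(0,b_c,b_{c+1})=\chi(b_{c+1}>b_c)$. So $\tau_c$ preserves maj. If the two top entries differ, it lowers quinv by 1 when the smaller one moves right, and raises quinv by 1 when the smaller one moves left.

### 2.3 Crossing the seam

For $\xi\in M_n$, put $h(\xi)=\lambda_c$ if the mark is in cell $(1,c)$, and $h(\xi)=0$ if the mark is above row 1.

Define $\theta:M_n\to M_0$ in two steps, following the reflection rule of [2, §4.2]. First replace $n+\frac12$ by $\frac12$. Then, if the mark is at the top of the $i$th of the $m$ columns of a given height, move it to the $(m+1-i)$th of these columns by successive maps $\tau_c$.

Since each $\tau_c$ is an involution, $\theta$ is a bijection. Its second step only permutes entries within rows, among columns of equal height.

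**Lemma 4.** $q\operatorname{wt}(\theta\xi)=q^{h(\xi)}\operatorname{wt}(\xi)$.

*Proof.* Let the mark be at $u=(r,c)$. If $r\ge2$, the first step removes the descent at $u$, which contributed $\lambda_c-r+1$ to maj. It also creates a descent at $u^\uparrow$, contributing $\lambda_c-r$; this number is zero when $u^\uparrow$ is absent. So maj changes by $h(\xi)-1$.

By its defining formula, $Q$ is unchanged when a strictly largest argument becomes strictly smallest. So the first step changes only terms of quinv whose first argument is the conventional $0$. Such terms involve the mark only if it is at the top of its column. If that column is the $i$th of $m$ of its height, the sum of these terms changes from $i-1$ to $m-i$. The second step moves the mark by $m+1-2i$ places, which cancels this change. ∎

## 3. The chain and the proof of Theorem A

Let $\Pi=\psi\circ\theta^{-1}$. This is a permutation of $M_0$ that does not depend on $x$, $q$ or $t$.

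**Definition.** In state $\sigma\in\mathrm{Tab}$, each foot $u$ rings at rate $x_{\sigma(u)}^{-1}t^{\operatorname{down}(\sigma,u)}$. When $u$ rings, set $\xi=\sigma^{u+}$ and perform the following steps instantaneously.

* **Step 1.** If $\xi\notin M_n$, do nothing. If $\xi\in M_n$, then with probability $q^{h(\xi)}$ *accept* and replace $\xi$ by $\theta\xi$. Otherwise *reject* and replace $\xi$ by $\Pi^G\theta\xi$, where $G$ is independent and $\mathbb P(G=g)=(1-q)q^{g-1}$ for $g\ge1$.
* **Step 2.** Now $\xi=\tilde\sigma^{\,v-}$ for a unique $\tilde\sigma\in\mathrm{Tab}$ and cell $v$. If $v$ is a head of $\tilde\sigma$, stop; the new state is $\tilde\sigma$. Otherwise replace $\xi$ by $\tilde\sigma^{\,v^\uparrow+}$ and return to Step 1.

A rejection requires the mark to be in row 1, so it can occur only on the first pass through Step 1. After that, each return to Step 1 raises the mark by one row, so the procedure terminates. At $q=1$ this is the ringing path chain of [2].

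**Example.** Let $\lambda=(2)$ and $n=2$, and write a state as its bottom entry followed by its top entry.

| Rate | Transitions |
|---|---|
| $1/x_1$ | $11\to21$, $\ 12\to21$, $\ 21\to22$ |
| $1/x_2$ | $12\to11$ |
| $q/x_2$ | $21\to12$, $\ 22\to12$ |
| $(1-q)/x_2$ | $21\to11$, $\ 22\to21$ |

The stationary weights of $11,12,21,22$ are $x_1^2,\ qx_1x_2,\ x_1x_2,\ x_2^2$.

**Lemma 5.** Let $\nu_n$ and $\nu_0$ be the measures $\operatorname{wt}$ on $M_n$ and $M_0$. Step 1 sends $\nu_n$ to $\nu_0$. Acceptances contribute $q\nu_0$, and rejections contribute $(1-q)\nu_0$.

*Proof.* We let maps act on measures by push-forward. By Lemma 4, acceptances contribute $q\nu_0$. This finishes the case $q=1$.

For $q<1$, the image under $\theta$ of the rejected mass is $\theta\nu_n-q\nu_0$. By Lemma 2, $\Pi\theta\nu_n=\psi\nu_n=\nu_0$. So rejections contribute the telescoping sum
$$(1-q)\sum_{g\ge1}q^{g-1}\Pi^g(\theta\nu_n-q\nu_0)
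=(1-q)\sum_{g\ge1}\big(q^{g-1}\Pi^{g-1}\nu_0-q^g\Pi^g\nu_0\big)=(1-q)\nu_0.\qquad∎$$

**Proof of Theorem A(1).** Give each $\sigma\in\mathrm{Tab}$ the mass $\operatorname{wt}(\sigma)$. For a marked filling $\xi$, define the flux through $\xi$ by
$$F(\xi)=\sum_{\sigma}\sum_{u\text{ foot}}\operatorname{wt}(\sigma)\,x_{\sigma(u)}^{-1}t^{\operatorname{down}(\sigma,u)}\ \mathbb E\big[\text{number of visits to $\xi$ when $u$ rings in $\sigma$}\big].$$
We show that $F(\xi)=\operatorname{wt}(\xi)$ by induction on the row of the mark. Within each row we treat $M_0$ last.

* Suppose $\xi=\sigma^{u+}$ and $u$ is a foot of $\sigma$. Then $\xi$ is visited only when $u$ rings in $\sigma$. So $F(\xi)=\operatorname{wt}(\xi)$ by Lemma 1(a).
* Suppose $\xi=\sigma^{u+}$ and $u$ is not a foot. Then $\xi$ is visited exactly after each visit to $\sigma^{u^\downarrow-}$. The claim follows from the induction hypothesis and Lemma 1(c).
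* Suppose $\xi\in M_0$. It is reached only by Step 1, from elements of $M_n$ whose mark is in the same row or in row 1. Their fluxes are already known to equal their weights, so Lemma 5 gives the claim.

A transition ends in $\sigma$ exactly when it visits $\sigma^{y-}$ for a head $y$ of $\sigma$. So the flux into $\sigma$ is the right side of (2). By Lemma 1(a), the flux out of $\sigma$ is the left side of (2). Hence $\operatorname{wt}$ is stationary.

For uniqueness, it suffices to show that every state can reach the constant filling $n$. Given any other $\sigma$, choose the cell $u$ with $\sigma(u)<n$ that minimizes $p(u)$. It is a foot with $\operatorname{down}(\sigma,u)=0$, so it rings at a positive rate, even when $t=0$. No rejection follows, since $\sigma(u)<n$. The transition increases the sum of the row of $u$ by 1 and preserves the sums of all lower rows. Thus the vector of row sums increases lexicographically, and repeating this leads to the constant filling. ∎

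**Proof of Theorem A(2).** A ring above row 1 causes no rejection. It can only permute bottom entries among columns of equal height, so it preserves $\operatorname{pr}(\sigma)$.

Every cell $(1,c)$ is a foot, and $\operatorname{down}(\sigma,(1,c))$ counts the equal entries to its left. Therefore the bottom cells with entry $j$ in columns of height $r$ ring at total rate $x_j^{-1}g_r(A)$, where $A$ is the content of site $j$. Unless it is rejected, such a ring moves one particle of type $r$ from $j$ to $j+1$. Rejection is possible only for $j=n$, where it has probability $1-q^r$. ∎

**Proof of Theorem A(3).** Let $\mathcal L_q$ be the mTAZRP generator with each off-diagonal entry for a type $r$ jump across the seam multiplied by $q^r$. The diagonal is unchanged.

Sum the balance equations of the chain over all $\sigma$ with $\operatorname{pr}(\sigma)=w$. By part 2, all terms other than the inflow from rejections add up to $(W\mathcal L_q)_w$.

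If a rejection produces $\zeta\in M_0$, the transition ends in a filling with the same projection as $\zeta$, reading $\frac12$ as $1$. So by Lemma 5 the inflow from rejections is $(1-q)V_w$. Thus
$$W\mathcal L_q=-(1-q)V.\tag{4}$$

The matrix $\mathcal L_q$ generates the mTAZRP killed at its first rejection. A particle of the largest type can always jump, so for $q<1$ killing is possible from every state. Hence $-\mathcal L_q$ is invertible. Given the path, the probability of surviving to time $s$ is $q^{N_s}$. Therefore
$$(-\mathcal L_q)^{-1}(v,w)=\mathbb E_v\int_0^\infty q^{N_s}\chi(\eta_s=w)\,ds,$$
and (4) gives the result. ∎

## 4. Proof of Theorem B

Assume $(*)$.

**Two sites.** We first show that for $n=2$ the vector $W$ is nonzero whenever $x_1,x_2\in\mathbb C\setminus\{0\}$.

Call two words for row $r$ equivalent if they differ by permuting positions among columns of equal height. For classes $\alpha$ in row $r+1$ and $\beta$ in row $r$, put
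$$\bar K_r(\alpha,\beta)=\sum_{b\in\beta}K_r(a,b),\qquad a\in\alpha.$$
This does not depend on the choice of $a$. Indeed, the map that fixes $b$ when $\delta(a,b)=0$, and sends it to $b^*$ otherwise, is an involution of $\beta$. By Lemma 3 it matches the sums for $a$ and $a^*$.

Let $Z_{\lambda_1+1}=1$ on the empty word, and define
$$Z_r(\beta)=x^\beta\sum_\alpha Z_{r+1}(\alpha)\bar K_r(\alpha,\beta),$$
where $x^\beta$ is the content monomial of any word in $\beta$. Then $Z_1=W$. Since $x^\beta\ne0$, it suffices to show that every $\bar K_r$ has linearly independent rows.

Let $m=\lambda'_{r+1}$, and restrict $K_r$ to words $b$ with $b_c=1$ for all $c>m$. This gives a square matrix $K'$ indexed by $\{1,2\}^m$. The factors in (3) with $c>m$ equal 1.

On the alphabet $\{1,2\}$, we have $Q(a,b,z)=1$ exactly when $a=b\ne z$. So for $c\le m$, the $c$th factor in (3) is the $(a_c,b_c)$ entry of
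$$\begin{pmatrix}t^{n_2}&1\\ q^{\lambda_c-r}&t^{n_1}\end{pmatrix},\tag{5}$$
where $n_i$ counts the letters $i$ among $b_{c+1},\dots,b_{\lambda'_r}$.

It follows that $K'=\Gamma_m\Gamma_{m-1}\cdots\Gamma_1$. Here $\Gamma_c$ changes only letter $c$, using the matrix (5) computed from the current letters to its right. Each $\Gamma_c$ is block diagonal with blocks of the form (5). Their determinant is
$$t^{\lambda'_r-c}-q^{\lambda_c-r},$$
which is nonzero by $(*)$ for the cell $(r+1,c)$. So $K'$ is invertible.

The matrix $K'$ preserves the space of column vectors that are constant on classes. Its restriction to that space is therefore invertible. This restriction is a square submatrix of $\bar K_r$ containing all the rows, which proves the claim.

**Any number of sites.** Suppose a nonconstant $f\in\mathbb C[x]$ divides every $W_w$. Then $f$ divides $\widetilde H_\lambda$, which is homogeneous and has coefficient 1 at both $x_1^{|\lambda|}$ and $x_2^{|\lambda|}$.

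So $f$ is homogeneous, and $f(z,1,0,\dots,0)$ is a nonconstant polynomial with nonzero constant term. It has a root $z\ne0$. Setting $x_3=\dots=x_n=0$ recovers the two-site weights, so these all vanish at $(z,1)$. This contradicts the two-site case.

**Consequence 1.** The mTAZRP depends only on the order of the types, so we may assume $\lambda=\lambda^{\mathrm c}$. Then the row lengths strictly decrease, and $\operatorname{arm}(u)\ge1$ for every $u$ above row 1. Hence $(*)$ holds for $q=1$ and all $t\ge0$ with $t\ne1$. The fractions $W_w/\widetilde H_\lambda$ therefore have least common denominator $\widetilde H_\lambda$.

For the conjecture, let $f\in\mathbb Z[t,x]$ divide every $W_w|_{q=1}$. Then $f$ is homogeneous in $x$ of some degree $d$, and its coefficient of $x_1^d$ divides 1 in $\mathbb Z[t]$. Setting $t=0$ gives a common factor of the same degree $d$. So $d=0$ and $f=\pm1$.

**Consequence 2.** By the Markov chain tree theorem, a unique stationary law is proportional to the principal cofactors of the generator. These have degree at most $N=D(|\mathcal T|-1)$ in the $x_j^{-1}$. Multiplying their sum by $(x_1\cdots x_n)^N$ gives a nonzero polynomial common denominator of $\pi_q$, of degree at most $N$ in $x_1$.

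Since the $W_w$ have no common factor, $\widetilde H_\lambda$ divides this denominator. Its degree in $x_1$ is $|\lambda|$, so $|\lambda|\le N$. ∎

The value $t=1$ must be excluded in Consequence 1. There the particles move independently, and the denominator is $(x_1+\dots+x_n)^k$.

## 5. Proof of Theorem C

It suffices to exchange $x_i$ and $x_{i+1}$ for a fixed $i$ with $\ell+1\le i\le n-1$. A prime denotes this exchange. Put $\mu=x_i/x_{i+1}$. Measures are row vectors.

The method is an intertwining, as in the single-species work [8]. The intertwiner is built from the multispecies $q$-Hahn weights of Kuniba, Mangazeev, Maruyama and Okado [10]. We verify the identities we need directly.

### 5.1 The intertwiner

Write the content of a site as a vector $A=(A_r)$, with $|A|=\sum_rA_r$ and unit vectors $e_r$. For nonnegative integer vectors $C$ and $E$, put
$$\Phi(C,E)=\mu^{|C|}\prod_{j=0}^{|E|-1}(1-\mu t^j)\ \prod_r t^{C_rE_{>r}}\frac{[C_r+E_r]!}{[C_r]!\,[E_r]!}.$$
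Put $\Phi=0$ if some coordinate is negative. The identities of Lemma 6 are polynomial in $t$, so in proving them we treat $t$ as an indeterminate, with $[m]=(1-t^m)/(1-t)$ for all integers $m$. Directly from the definition,
$$[C_r]\,\Phi(C,E)=\mu\,t^{E_{>r}}[C_r+E_r]\,\Phi(C-e_r,E),\tag{6}$$
$$[E_r]\,\Phi(C,E)=(1-\mu t^{|E|-1})\,t^{C_{<r}}[C_r+E_r]\,\Phi(C,E-e_r).\tag{7}$$

We define two matrices on configurations with any finite number of particles. Let $(A,B)$ denote the contents of sites $i$ and $i+1$.

* $R$ changes $(A,B)$ to $(A+E,C)$ with coefficient $\Phi(C,E)$, for each decomposition $B=C+E$. Its entries may be negative.
* $O_r$ removes a particle of type $r$ from site $i+1$, with coefficient $g_r(B)$.

Write the mTAZRP generator as $\mathcal L_\circ+\sum_{j\ne i}\sum_rJ_{j,r}$. Here $J_{j,r}$ contains the off-diagonal entries for jumps of type $r$ out of site $j$. Thus $\mathcal L_\circ$ contains the diagonal and the jumps out of site $i$.

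**Lemma 6.** We have
$$R\mathbf 1=\mathbf 1,\qquad RO_r=\mu O_rR,\qquad J_{j,r}R=RJ'_{j,r}\ \ (j\ne i),\qquad \mathcal L_\circ R=R\mathcal L_\circ'.$$

*Proof.* Let $C+E=B\ne0$, and let $r$ be the smallest type present in $B$. Using $[B_r]=[E_r]+t^{E_r}[C_r]$ with (6) and (7), we get
$$\Phi(C,E)=(1-\mu t^{|E|-1})\Phi(C,E-e_r)+\mu t^{|E|}\Phi(C-e_r,E).$$
Summing over $C+E=B$ shows that the row sums for $B$ and $B-e_r$ agree. Hence $R\mathbf1=\mathbf1$ by induction.

Multiplying (6) by $t^{C_{>r}}$ gives $g_r(C)\Phi(C,E)=\mu g_r(B)\Phi(C-e_r,E)$. This says $RO_r=\mu O_rR$, or equivalently $x_{i+1}^{-1}O_rR=x_i^{-1}RO_r$. Also, $R$ commutes with adding a particle to site $i$, and with all operations on sites other than $i,i+1$. The identities for $J_{j,r}$ follow.

For the last identity, consider the entry of $x_i(\mathcal L_\circ R-R\mathcal L'_\circ)$ from $(A,B)$ to $(A+E,C)$, where $E=B-C$ is an integer vector. The diagonal terms from other sites cancel. The entry equals $\sum_rS_r-S_0$, where
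$$S_r=g_r(A)\,\Phi(C,E+e_r)-\mu\,g_r(A+E+e_r)\,\Phi(C-e_r,E+e_r)\qquad(r\ge1),$$
$$S_0=\big([|A|]+\mu[|B|]-\mu[|A|+|E|]-[|C|]\big)\Phi(C,E)=(1-\mu t^{|E|})\big([|A|]-[|C|]\big)\Phi(C,E).$$
By (6),
$$S_r=t^{A_{>r}}\,\frac{[A_r][B_r+1]-[C_r][A_r+E_r+1]}{[B_r+1]}\,\Phi(C,E+e_r).$$
The numerator equals $[E_r+1]([A_r]-[C_r])$. So by (7),
$$S_r=(1-\mu t^{|E|})\,t^{A_{>r}+C_{<r}}\big([A_r]-[C_r]\big)\Phi(C,E).$$
Finally,
$$t^{A_{>r}+C_{<r}}\big([A_r]-[C_r]\big)=[A_{\ge r}+C_{<r}]-[A_{>r}+C_{\le r}],$$
and the sum over $r$ telescopes to $[|A|]-[|C|]$. Hence $\sum_rS_r=S_0$. ∎

### 5.2 The initial law

We use one published fact. Fix a set $S$ of cells, and count inversions and descents within $S$. Sum $t^{\#\text{inversions}}\prod_{u\in S}x_{\sigma(u)}$ over all maps $\sigma:S\to\{i,i+1\}$ with a prescribed descent set. This sum is an LLT polynomial [2, §7.1], and is therefore symmetric in $x_i,x_{i+1}$ [11, 12].

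By (1), this implies:

> **(S)** Fix the entries outside $S$, none of them in the interval $[i,i+1]$. Then the total weight of all ways to fill $S$ with $i$ and $i+1$ is symmetric in $x_i,x_{i+1}$.

Indeed, inversions and descents that involve a cell outside $S$ do not depend on how $S$ is filled.

**Lemma 7.** For all $q,t\ge0$, we have $WR=W'$.

*Proof.* Let $\Sigma$ be the 0–1 matrix that merges sites $i$ and $i+1$ into one site. Since $R\mathbf 1=\mathbf 1$, we have $R\Sigma=\Sigma$. For any types $r_1,\dots,r_m$, with $m\ge0$, put
$$O=O_{r_1}\cdots O_{r_m},\qquad Y=x_{i+1}^{-m}\,WO\Sigma.$$

We claim that $Y$ is symmetric in $x_i,x_{i+1}$. By Lemma 1(a),
$$g_r(B)\,\omega(\sigma)=\sum_u\omega(\sigma^{u+}),$$
where $B$ records the heights of the columns with bottom entry $i+1$, and $u$ runs over the bottom cells of those with height $r$.

Choose real numbers $i+2>z_1>\dots>z_m>i+1$. Apply this identity $m$ times, raising an entry to $z_j$ at the $j$th step. It shows that $x_{i+1}^{-m}(WO)_v$ is the total weight of the fillings with the following properties:

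* each $z_j$ occurs exactly once, at the bottom of a column of height $r_j$;
* all other entries lie in $\{1,\dots,n\}$;
* the integer entries of row 1 give the configuration $v$.

After merging sites $i$ and $i+1$, these conditions no longer distinguish the entries $i$ and $i+1$. So (S) proves the claim.

By Lemma 6,
$$WRO\Sigma=\mu^mWO\Sigma=x_i^mY=x_i^mY'=W'O\Sigma.$$
Thus $\Delta=WR-W'$ satisfies $\Delta O\Sigma=0$ for every choice of $O$.

Suppose $\Delta\ne0$. Choose $w$ in its support with the largest number $m$ of particles at site $i+1$. Let $B$ be the content of that site, and list its types as $r_1\ge\dots\ge r_m$. A configuration in the support contributes to $\Delta O$ only if its site $i+1$ has content exactly $B$. Such configurations stay distinct after removal and merging, and each is multiplied by $\prod_r[B_r]!\ne0$. Hence $\Delta_w=0$, a contradiction. ∎

### 5.3 Trajectories

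Let $\alpha$ and $\alpha'$ be the initial laws before and after the exchange. In both cases of the theorem, $\alpha R=\alpha'$. In case (a), site $i+1$ is empty and $\Phi(0,0)=1$. In case (b), use Lemma 7 and the symmetry of $\widetilde H_\lambda$.

Let $I$ be the diagonal indicator matrix of a given configuration on sites $1,\dots,\ell$. It commutes with $R$. Consider the event that the process starts with this configuration on those sites, and that its jumps in $[0,T]$ out of sites other than $i$ are $(j_1,r_1),\dots,(j_m,r_m)$, at times $s_1<\dots<s_m$. Its density is
$$\alpha\,I\,e^{s_1\mathcal L_\circ}J_{j_1,r_1}\,e^{(s_2-s_1)\mathcal L_\circ}\cdots J_{j_m,r_m}\,e^{(T-s_m)\mathcal L_\circ}\,\mathbf 1 .$$
Replace $\mathbf 1$ by $R\mathbf 1$, and move $R$ to the left using Lemma 6. The result is the same expression with every object primed. Since $i\notin\{n,1,\dots,\ell\}$ and $T$ is arbitrary, Theorem C follows. ∎

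### 5.4 Simultaneous coupling fails for $t>0$

For $t=0$, the proof in [2, §7.2] uses a stronger fact. The service clocks of two queues in series can be coupled with clocks having the rates exchanged, so that the departures agree for *all* arrival processes at once. It is suggested there that this also holds for $t>0$. It does not.

Take two initially empty queues in series, with level $j$ bells at rates $at^{j-1}$ and $bt^{j-1}$. A level $j$ bell releases one customer if at least $j$ are present. Using the same bells, consider the arrival times
$$\mathcal A_1=\{0\},\qquad \mathcal A_2=\{\varepsilon,2\varepsilon\},\qquad \mathcal A_3=\{0,2\varepsilon\}.$$
Let $\mathcal E$ be the event that by time $4\varepsilon$ a customer has left the second queue under $\mathcal A_3$, but none has under $\mathcal A_1$ or $\mathcal A_2$. Only bells of levels 1 and 2 matter.

The event $\mathcal E$ needs a bell at the second queue and at least two at the first. Indeed, a lone bell that transfers a customer under $\mathcal A_3$ also does so under $\mathcal A_1$ (if it has level 1) or under $\mathcal A_2$ (if it has level 2). Hence
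$$\mathbb P(\mathcal E)=c(t)\,a^2b\,\varepsilon^3+O(\varepsilon^4).$$
Level 1 bells at the first queue in $(0,\varepsilon)$ and $(2\varepsilon,3\varepsilon)$, followed by a level 2 bell at the second queue in $(3\varepsilon,4\varepsilon)$, produce $\mathcal E$. So $c(t)\ge t>0$. Thus $\mathbb P(\mathcal E)$ is not symmetric in $a$ and $b$, and no such coupling exists when $a\ne b$.
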